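\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Disorder Thresholds and Free Energy of Brownian Directed Polymers:\\
a Short Proof by It\^o's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
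\maketitle

\begin{abstract}
We consider the Brownian directed polymer in a Gaussian environment that is white in time and has spatial covariance $Q$. Cao, Rang and Wu recently described the disorder thresholds and the high-temperature order of the free energy when $Q$ has product-type or radial polynomial decay. We give a short proof of both of their theorems. The main tool is It\^o's formula for the energy $F_t=\iint\phi(x-y)\nu_t(\mathrm dx)\nu_t(\mathrm dy)$ of the endpoint law $\nu_t$, where $\phi$ is a resolvent kernel. Applied to $F_t$, it bounds the replica overlap from above. Applied to $F_t\log F_t$, it bounds the overlap from below, and this replaces the Wiener-chaos changes of measure in dimension two. The proof uses no change of measure, chaos expansion, replica interpolation or central limit theorem. In dimension two it requires no assumption on the decay of $Q$.
\end{abstract}

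\section{Introduction and main results}

\subsection{The Brownian polymer in a Gaussian environment}
\label{subsec:model}

A directed polymer is a random path reweighted by the potential it collects in a space--time random medium. The model originates in \cite{HuseHenley} and is surveyed in \cite{Comets,Zygouras}. We work with the continuous version of \cite{RoviraTindel,Lacoin2011}. For this version, Cao, Rang and Wu \cite{CRW} showed how the decay of the spatial correlations decides whether strong and very strong disorder coincide, and how small the free energy is at high temperature. The purpose of this paper is to prove their results by a simpler method.

Let $B$ be a standard Brownian motion in $\R^d$. Its law and expectation are denoted by $P_\mu$ when $B_0$ has law $\mu$, and by $P$ when $B_0=0$. Fix a continuous positive definite function $Q:\R^d\to[0,1]$ with $Q(0)=1$. The environment $\omega$ is the centered Gaussian field with $\E[\omega(t,x)\omega(s,y)]=(t\wedge s)Q(x-y)$. To realize it, take an orthonormal basis $(f_i)$ of the reproducing kernel Hilbert space of $Q$, so that $\sum_if_i(x)f_i(y)=Q(x-y)$, and independent real Brownian motions $(w_i)$ with filtration $(\cF_t)$. Set
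\[
  \omega(t,x):=\sum_if_i(x)w_i(t),\qquad
  H_t(B):=\sum_i\int_0^tf_i(B_s)\dd w_i(s).
\]
For $\beta\ge0$, the weight of a path and the normalized partition function are
\[
  e_t(B):=\exp\Big\{\beta H_t(B)-\frac{\beta^2}{2}t\Big\},\qquad W_t:=P[e_t(B)].
\]
The positive martingale $W_t$ has an almost sure limit $W_\infty$. One speaks of weak disorder if $W_\infty>0$ almost surely, and of strong disorder if $W_\infty=0$ almost surely. The free energy
\[
  p(\beta):=\lim_{t\to\infty}\frac1t\,\E\log W_t\le0
\]
exists by superadditivity \cite{RoviraTindel}, and very strong disorder means $p(\beta)<0$. The two thresholds are
\[
  \beta_c:=\sup\{\beta\ge0:W_\infty>0\text{ a.s.}\},\qquad
  \bar\beta_c:=\sup\{\beta\ge0:p(\beta)=0\}.
\]

\subsection{The covariance assumptions}

Let $0<c_Q\le C_Q<\infty$. The product class is given by
\begin{equation}\label{eq:product}
  c_Q\le Q(x)\prod_{j=1}^d(1+|x_j|)^{\alpha_j}\le C_Q,
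  \qquad \alpha_j\in(0,1),\quad \kappa:=\sum_{j=1}^d\alpha_j,
\end{equation}
and the radial class by
\begin{equation}\label{eq:radial}
  c_Q\le Q(x)(1+|x|)^{\vartheta}\le C_Q,\qquad\vartheta>0 .
\end{equation}
From \eqref{eq:product} we shall use only the two consequences
\begin{equation}\label{eq:common}
  c_Q(1+|x|)^{-\kappa}\le Q(x)\le C_Q\prod_{j=1}^d|x_j|^{-\alpha_j}.
\end{equation}
They also hold under \eqref{eq:radial} when $d\ge3$ and $\vartheta=2$, with $\alpha_j=2/d<1$ and $\kappa=2$. The two critical cases are therefore treated together.

\subsection{Main results}

The first two statements are Theorems 1.1 and 1.2 of \cite{CRW}. Their constants depend only on $d$, $c_Q$, $C_Q$ and the decay exponents.

\begin{theorem}\label{thm:product}
Let $Q$ satisfy \eqref{eq:product}.
\begin{enumerate}
\item For $\kappa>2$, we have $0<\beta_c\le\bar\beta_c<\infty$.
\item For $\kappa<2$, we have $\beta_c=\bar\beta_c=0$, and for suitable $c,C,\beta_0>0$,
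\[
  c\,\beta^{4/(2-\kappa)}\le-p(\beta)\le C\beta^{4/(2-\kappa)},\qquad0<\beta\le\beta_0 .
\]
\item For $\kappa=2$, every $\beta>0$ is in strong disorder, $p$ vanishes on an interval $[0,\beta_0]$ with $\beta_0>0$, and $\beta_c=0<\bar\beta_c<\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:radial}
Let $Q$ satisfy \eqref{eq:radial}.
\begin{enumerate}
\item For $d\ge3$ and $\vartheta=2$, all the conclusions of Theorem~\ref{thm:product}\textup{(iii)} hold.
\item For $d=2$ and $\vartheta>2$, we have $\beta_c=\bar\beta_c=0$, and for suitable $c,C,\beta_0>0$,
\[
  e^{-C/\beta^2}\le-p(\beta)\le e^{-c/\beta^2},\qquad0<\beta\le\beta_0 .
\]
\item For $d=2$ and $\vartheta=2$, we have $\beta_c=\bar\beta_c=0$, and for suitable $c,C,\beta_0>0$,
\[
  e^{-C/\beta}\le-p(\beta)\le e^{-c/\beta},\qquad0<\beta\le\beta_0 .
\]
\end{enumerate}
\end{theorem}

Parts (ii) and (iii) of Theorem~\ref{thm:radial} are special cases of the next statement, in which the covariance enters only through
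\[
  m(r):=\int_{\R^2}e^{-|x|^2/r^2}Q(x)\dd x .
\]

\begin{theorem}\label{thm:plane}
Let $d=2$ and let $Q$ be any covariance as in Section~\ref{subsec:model}. There is $L<\infty$, depending only on a positive lower bound for $m(2)$, such that for all $\beta>0$ and $r\ge2$:
\begin{enumerate}
\item if $\beta^2m(r)\log r\ge2\pi e$, then $-p(\beta)\ge r^{-L}$;
\item if $\beta^2(1+m(r)\log r)\le1/8$, then $-p(\beta)\le r^{-2}$.
\end{enumerate}
\end{theorem}

\subsection{Earlier work on thresholds and free energy}

For lattice polymers with i.i.d.\ disorder in $d=1,2$, strong disorder at every $\beta>0$ was proved in \cite{CarmonaHu2002,CSY}, and very strong disorder in \cite{CometsVargas,Lacoin2010}. Junk and Lacoin \cite{JunkLacoin} proved that the two thresholds also agree in higher dimensions, for disorder bounded from above. The critical cases of Theorems~\ref{thm:product} and~\ref{thm:radial} show that spatial correlations can separate them.

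On the two-dimensional lattice, Berger and Lacoin \cite{BergerLacoin} found the leading term of $\log(-p(\beta))$. The free energy is now known up to a constant factor, by work of Berger, Caravenna and Turchi \cite{BCT} and of Berger and Nakajima \cite{BergerNakajima}. For radial correlations, Lacoin \cite{Lacoin2011} treated $\vartheta<2$ and left the borderline cases open. Independently of \cite{CRW}, Berger and Cottini \cite{BergerCottini} studied the planar lattice model with summable or critical correlations. They simplified the method and obtained the exact constant in the exponent, which our argument does not give.

In these works, the lower bound on $-p$ in dimension two comes from a change of measure. One designs a statistic of the environment and estimates its moments under both the original and the size-biased law. In \cite{CRW} the statistic is a Wiener chaos of growing order, and it is analyzed separately for $\vartheta>2$ and $\vartheta=2$.

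\subsection{The method and its sources}

We estimate the overlap of two replicas directly. The starting point, Lemma~\ref{lem:ito}, is the two-replica case of the It\^o formula of Carmona and Hu \cite{CarmonaHu2006}. They applied it to a truncated Green function, and bounded the three-replica term by Cauchy--Schwarz, to show that strong disorder implies strong localization. That argument was developed further in \cite{Junk,JunkLacoin}. A logarithmic energy of the endpoint law also appears in \cite{BergerNakajima}, in the proof of the upper bound on $-p$.

The step we have not found in the literature is Lemma~\ref{lem:entropy}, where the energy is composed with $x\log(e^2/x)$. This gains one logarithm in the lower bound on the overlap, and one logarithm is what dimension two requires. The same It\^o formula also gives the upper bounds on $-p$ in Proposition~\ref{prop:resolvent}, with no replica interpolation.

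The other ingredients are known, and we prove them in the form needed. Lemma~\ref{lem:stop} and Section~\ref{sec:strong} are a stopping-time variant of the argument of Comets, Shiga and Yoshida \cite{CSY}. The coarse graining follows \cite{CometsVargas,Lacoin2010}; see \cite{BCT} for a similar one-block criterion. In Proposition~\ref{prop:critical}, the coordinatewise use of Pitt's inequality is taken from \cite{CRW}. The pairing there of a second moment with Gaussian concentration is a device of Talagrand, used for polymers in \cite{CarmonaHu2002}.

\subsection{Organization}

Section~\ref{sec:ito} contains the It\^o formula and the upper bounds on $-p$. Section~\ref{sec:fractional} turns a lower bound on the overlap into a lower bound on $-p$, and completes Theorem~\ref{thm:product}(i) and (ii). Section~\ref{sec:strong} completes the two critical cases. Section~\ref{sec:plane} treats dimension two. Appendix~\ref{app} states the three classical results that we quote.

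\section{It\^o's formula, resolvents, and upper bounds on $-p(\beta)$}
\label{sec:ito}

\subsection{The energy of the endpoint law}

We allow an arbitrary initial law $\mu$, which is $\delta_0$ unless stated otherwise. Put
\[
  Z_t(\cdot):=P_\mu\big[e_t(B)\1_{\{B_t\in\,\cdot\,\}}\big],\qquad
  W_t:=Z_t(\R^d),\qquad \nu_t:=Z_t/W_t .
\]
Under $P_\mu\otimes\Pp$, the process $e_t(B)$ is a positive continuous martingale with all moments finite. By Doob's inequality and dominated convergence, almost surely $W_t$ is positive and continuous, and $\nu_t$ is weakly continuous. The energy of a probability measure $\nu$ for a kernel $\phi$, and the overlap, are
\[
  \cE(\phi,\nu):=\iint\phi(x-y)\,\nu(\mathrm dx)\nu(\mathrm dy),\qquad
  I_t:=\cE(Q,\nu_t)\in[0,1].
\]
For an adapted finite signed measure $\rho_t$, write $\omega(\mathrm dt,\rho_t):=\sum_i\big(\int f_i\dd\rho_t\big)\dd w_i(t)$. The covariation of $\omega(\mathrm dt,\rho_t)$ and $\omega(\mathrm dt,\rho'_t)$ is $\iint Q(x-y)\rho_t(\mathrm dx)\rho'_t(\mathrm dy)\dd t$.

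We have $\mathrm de_t(B)=\beta e_t(B)\,\omega(\mathrm dt,\delta_{B_t})$. The stochastic Fubini theorem gives $\mathrm dW_t=\beta W_t\,\omega(\mathrm dt,\nu_t)$, and hence
\begin{equation}\label{eq:logW}
  \log W_t=M_t-\frac{\beta^2}{2}\int_0^tI_s\dd s,\qquad
  \langle M\rangle_t=\beta^2\int_0^tI_s\dd s,
\end{equation}
with $M$ a continuous martingale.

\begin{lemma}[Two-replica formula]\label{lem:ito}
Let $\phi\in C_b^2(\R^d)$ be even and nonnegative. Set $F_t:=\cE(\phi,\nu_t)$ and $U_t:=\|\phi*\nu_t\|_\infty$. Then
\[
  \mathrm dF_t=\big[\cE(\Delta\phi+\beta^2Q\phi,\nu_t)+\beta^2\eta_t\big]\dd t+\mathrm dN_t,
\]
where $N$ is a continuous martingale and
\[
  -4U_tI_t\le\eta_t\le3U_tI_t,\qquad
  \mathrm d\langle N\rangle_t\le4\beta^2U_t^2I_t\dd t .
\]
\end{lemma}

\begin{proof}
Let $u_t:=\phi*\nu_t$, and let $B^1,B^2$ be independent with law $P_\mu$. The difference $B^1-B^2$ has generator $\Delta$. Apply It\^o's formula to $e_t(B^1)e_t(B^2)\phi(B^1_t-B^2_t)$ and integrate over the two paths. The integrals against $\mathrm dB^1$ and $\mathrm dB^2$ disappear, and we get
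\[
  \mathrm d(W_t^2F_t)=W_t^2\big[\cE(\Delta\phi+\beta^2Q\phi,\nu_t)\dd t+2\beta\,\omega(\mathrm dt,u_t\nu_t)\big].
\]
Also $\mathrm d(W_t^{-2})=W_t^{-2}[3\beta^2I_t\dd t-2\beta\,\omega(\mathrm dt,\nu_t)]$. The product rule yields the stated formula with
\[
  \eta_t=3F_tI_t-4\iint u_t(x)Q(x-y)\,\nu_t(\mathrm dx)\nu_t(\mathrm dy),\qquad
  \mathrm dN_t=2\beta\,\omega\big(\mathrm dt,(u_t-F_t)\nu_t\big).
\]
Both $u_t$ and its average $F_t=\int u_t\dd\nu_t$ take values in $[0,U_t]$, so $|u_t-F_t|\le U_t$. Since $Q\ge0$, the bounds follow.
\end{proof}

\subsection{The resolvent and weak disorder}

Let $k_s(x):=(4\pi s)^{-d/2}e^{-|x|^2/(4s)}$ be the kernel of $e^{s\Delta}$. Let $q\ge0$ be continuous and positive definite with $q(0)=1$. By Bochner's theorem, $q$ is the Fourier transform of a probability measure $\hat q$. For $\lambda>0$, define
\[
  R_\lambda q(x):=\int_0^\infty e^{-\lambda s}(k_s*q)(x)\dd s
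  =\int\frac{e^{i\xi\cdot x}}{\lambda+|\xi|^2}\,\hat q(\mathrm d\xi).
\]
The first expression shows that $R_\lambda q>0$. The second shows that $R_\lambda q$ is positive definite, hence even and maximal at $0$, that it belongs to $C_b^2$, and that
\begin{equation}\label{eq:resolvent}
  \Delta R_\lambda q=\lambda R_\lambda q-q .
\end{equation}
Put $g(\lambda):=R_\lambda Q(0)$.

\begin{proposition}\label{prop:resolvent}
If $8\beta^2g(\lambda)\le1$, then $-p(\beta)\le\lambda$. If this condition holds for every $\lambda>0$, then weak disorder holds.
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:ito} with $\phi=R_\lambda Q$, and write $g=g(\lambda)$. The quantities $\phi$, $F_t$ and $U_t$ lie in $[0,g]$. By \eqref{eq:resolvent}, the drift of $F_t$ is at most
\[
  \lambda g-I_t+\beta^2gI_t+3\beta^2gI_t\le\lambda g-\tfrac12I_t .
\]
Since $F_t-F_0\ge-g$, taking expectations gives
\begin{equation}\label{eq:overlap-upper}
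  \beta^2\,\E\int_0^tI_s\dd s\le2\beta^2g\,(1+\lambda t)\le\frac{1+\lambda t}{4}.
\end{equation}
The first claim follows from \eqref{eq:logW}. For the second, let $\lambda\downarrow0$ and then $t\to\infty$ in \eqref{eq:overlap-upper}. Then $\E\langle M\rangle_\infty<\infty$, so $\log W_t$ has a finite limit almost surely.
\end{proof}

Under \eqref{eq:common}, each $|x_j|^{-\alpha_j}$ is integrable against a Gaussian density because $\alpha_j<1$. Scaling gives $(k_s*Q)(0)\le\min\{1,Cs^{-\kappa/2}\}$. Thus $g$ is bounded if $\kappa>2$, and $g(\lambda)\le C\lambda^{\kappa/2-1}$ if $\kappa<2$. Proposition~\ref{prop:resolvent} yields
\begin{equation}\label{eq:easy-half}
  \beta_c>0\quad\text{if }\kappa>2,\qquad\qquad
  -p(\beta)\le C\beta^{4/(2-\kappa)}\quad\text{if }\kappa<2 .
\end{equation}

\subsection{Vanishing of the free energy at the critical exponent}

A Cameron--Martin shift of $(w_i)$ of norm one changes $H_T(B)$ by at most $\sqrt T$, for every path, since $\sum_if_i^2=1$. It therefore changes $\log W_T$ by at most $\beta\sqrt T$. By Lemma~\ref{lem:concentration},
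\begin{equation}\label{eq:concentration}
  \Pp\big(|\log W_T-\E\log W_T|\ge a\big)\le2e^{-a^2/(2\beta^2T)},\qquad a>0 .
\end{equation}
In particular $T^{-1}\log W_T\to p(\beta)$ in probability. Weak disorder thus forces $p(\beta)=0$, so that $\beta_c\le\bar\beta_c$ for every $Q$.

\begin{proposition}\label{prop:critical}
Assume \eqref{eq:common} with $\kappa=2$. There is $\beta_0>0$ such that $p(\beta)=0$ for $0\le\beta\le\beta_0$.
\end{proposition}

\begin{proof}
Let $f$ be a Schwartz function. Apply Lemma~\ref{lem:pitt} in each coordinate in turn, and use $\prod_j|\xi_j|^{\alpha_j}\le|\xi|^2$:
\[
  \int Q|f|^2\dd x\le C\int\prod_{j=1}^d|\xi_j|^{\alpha_j}|\hat f(\xi)|^2\dd\xi\le C_*\|\nabla f\|_2^2 .
\]
For $\beta\le\beta_0:=C_*^{-1/2}$, Lemma~\ref{lem:FK} shows that $e^{t(\Delta+\beta^2Q)}$ is a contraction of $L^2(\R^d)$.

Let $X:=B^1-B^2$, $T\ge1$ and $D:=\{|x|\le T^2\}$. We split according to whether $X_T\in D$. On that event, we use $Q\le1$ during the time interval $[0,1]$ and the Markov property at time $1$. This gives
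\begin{align*}
  \E W_T^2=P^{\otimes2}\Big[e^{\beta^2\int_0^TQ(X_s)\dd s}\Big]
  &\le e^{\beta^2}\big\langle k_1,e^{(T-1)(\Delta+\beta^2Q)}\1_D\big\rangle+e^{\beta^2T}P^{\otimes2}(X_T\notin D)\\
  &\le e^{\beta^2}\|k_1\|_2|D|^{1/2}+Ce^{\beta^2T-T^3/8}\le CT^d .
\end{align*}
By the Paley--Zygmund inequality, $\Pp(W_T\ge1/2)\ge cT^{-d}$. Comparison with \eqref{eq:concentration} gives
\[
  -\E\log W_T\le\log2+\beta\sqrt{2T\log(2T^d/c)}=o(T).\qedhere
\]
\end{proof}

\section{Fractional moments and coarse graining}
\label{sec:fractional}

\subsection{Stopping the partition function}

Given $\eps\in(0,1)$, choose $K=K(\eps,d)\ge2$ with $P(|B_1|_\infty>K-1)\le\eps^2/2$, and set
\[
  \tau:=\inf\{t\ge0:W_t\le\eps\},\qquad
  \Lambda_T:=[-K\sqrt T,K\sqrt T]^d .
\]
Before time $\tau$, the expected total overlap is bounded, and the endpoint law stays on the diffusive scale.

\begin{lemma}\label{lem:stop}
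For every initial law $\mu$,
\begin{equation}\label{eq:budget}
  \beta^2\,\E\int_0^\tau I_t\dd t\le2\log(1/\eps).
\end{equation}
If $\mu$ is carried by $[0,\sqrt T]^d$ and $0\le t\le T$, then
\begin{equation}\label{eq:tight}
  \Pp\big(\tau>t,\ \nu_t(\Lambda_T)\ge\tfrac12\big)\ge\Pp(\tau>T)-\eps .
\end{equation}
\end{lemma}

\begin{proof}
By continuity, $W_{t\wedge\tau}\ge\eps$. Take expectations in \eqref{eq:logW} at time $t\wedge\tau$ and let $t\to\infty$ to get \eqref{eq:budget}.

Next, $\E Z_t(\Lambda_T^c)=P_\mu(B_t\notin\Lambda_T)\le\eps^2/2$. By Markov's inequality, $Z_t(\Lambda_T^c)\le\eps/2$ outside an event of probability at most $\eps$. If in addition $\tau>T$, then $W_t>\eps$, and so $\nu_t(\Lambda_T^c)\le1/2$.
\end{proof}

The lower bound in \eqref{eq:common} provides $c_K>0$ such that, for $T\ge1$,
\begin{equation}\label{eq:crude}
  \nu(\Lambda_T)\ge\tfrac12\quad\Longrightarrow\quad
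  \cE(Q,\nu)\ge\tfrac14c_Q\big(1+2K\sqrt{dT}\big)^{-\kappa}\ge c_KT^{-\kappa/2}.
\end{equation}

\subsection{A one-block criterion}

\begin{proposition}\label{prop:criterion}
There are $K\ge2$ and $A<\infty$, depending only on $d$, with the following property. Let $\beta,T>0$. Suppose that $J$ is a nonnegative measurable function of probability measures on $\R^d$ such that
\begin{equation}\label{eq:J1}
  J(\nu)\ge A/T\quad\text{whenever }\nu(\Lambda_T)\ge\tfrac12,
\end{equation}
and such that, for every initial law and every bounded stopping time $\sigma$,
\begin{equation}\label{eq:J2}
  \E\int_0^\sigma J(\nu_t)\dd t\le1+\beta^2\,\E\int_0^\sigma I_t\dd t .
\end{equation}
Then $-p(\beta)\ge1/T$.
\end{proposition}

\begin{proof}
For $z\in\Z^d$, let $S_z:=\sqrt T(z+[0,1)^d)$ and $\pi_z:=P(|B_1|_\infty\ge|z|_\infty-1)$. As $\sum_z\sqrt{\pi_z}<\infty$, dominated convergence allows us to fix $\eps=\eps(d)\in(0,1)$ with
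\[
  \sum_{z\in\Z^d}\min\{3\sqrt\eps,\sqrt{\pi_z}\}\le\frac12 .
\]
Take $K=K(\eps,d)$ and $A:=(1+2\log(1/\eps))/\eps$.

\emph{One block.} Let $\mu$ be carried by $S_0$. Combining \eqref{eq:tight}, \eqref{eq:J1}, \eqref{eq:J2} and \eqref{eq:budget},
\[
  A\big(\Pp(\tau>T)-\eps\big)\le\E\int_0^{T\wedge\tau}J(\nu_t)\dd t\le1+2\log(1/\eps)=A\eps .
\]
Hence $\Pp(\tau>T)\le2\eps$. Optional stopping gives $\E[W_T\1_{\{\tau\le T\}}]\le\eps$. By Cauchy--Schwarz on each of the events $\{\tau\le T\}$ and $\{\tau>T\}$,
\[
  \E\sqrt{W_T}\le\sqrt\eps+\sqrt{2\eps}\le3\sqrt\eps .
\]
Since $Z_T(S_z)\le W_T$ and $\E Z_T(S_z)=P_\mu(B_T\in S_z)\le\pi_z$, we obtain
\begin{equation}\label{eq:block}
  \sum_{z\in\Z^d}\E\sqrt{Z_T(S_z)}\le\frac12 .
\end{equation}
By translation invariance, \eqref{eq:block} holds whenever $\mu$ is carried by a single cube $S_y$.

\emph{Iteration.} Now start from $\delta_0$, and put $\Sigma_n:=\sum_z\sqrt{Z_{nT}(S_z)}$, so that $\Sigma_0=1$. The Markov property of $B$ gives
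\[
  Z_{(n+1)T}(S_z)=\sum_yZ_{nT}(S_y)\,\widetilde Z^{\,y}_T(S_z).
\]
Here $\widetilde Z^{\,y}$ has initial law $Z_{nT}(\cdot\cap S_y)/Z_{nT}(S_y)$, and uses the environment after time $nT$, which is independent of $\cF_{nT}$. Subadditivity of the square root and \eqref{eq:block} give $\E[\Sigma_{n+1}\mid\cF_{nT}]\le\Sigma_n/2$. Therefore $\E\sqrt{W_{nT}}\le\E\Sigma_n\le2^{-n}$. By Jensen's inequality, $\E\log W_{nT}\le-2n\log2\le-n$.
\end{proof}

\subsection{Proof of $\bar\beta_c<\infty$ and of Theorem~\ref{thm:product}(i) and (ii)}
\label{subsec:power}

Assume \eqref{eq:common}. The function $J(\nu):=\beta^2\cE(Q,\nu)$ satisfies \eqref{eq:J2} trivially. By \eqref{eq:crude} and Proposition~\ref{prop:criterion},
\[
  -p(\beta)\ge1/T\qquad\text{whenever }T\ge1\text{ and }\beta^2T^{1-\kappa/2}\ge A/c_K .
\]
Taking $T=1$ shows that $p(\beta)<0$ for all large $\beta$. Thus $\bar\beta_c<\infty$ for every $\kappa$. Together with \eqref{eq:easy-half} and $\beta_c\le\bar\beta_c$, this proves Theorem~\ref{thm:product}(i).

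If $\kappa<2$, we may take $T=\max\{1,C\beta^{-4/(2-\kappa)}\}$ for a large constant $C$. Then $p(\beta)<0$ for every $\beta>0$, and $-p(\beta)\ge c\beta^{4/(2-\kappa)}$ for small $\beta$. With \eqref{eq:easy-half}, this proves Theorem~\ref{thm:product}(ii).

\section{Proof of $\beta_c=0$ at the critical exponent}
\label{sec:strong}

\begin{proposition}\label{prop:strong}
Assume \eqref{eq:common} with $\kappa=2$. Then $W_\infty=0$ almost surely, for every $\beta>0$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1)$. For $t\ge1$, use \eqref{eq:tight} and \eqref{eq:crude} with $T=t$:
\[
  \E\big[I_t\1_{\{\tau>t\}}\big]\ge\frac{c_K}{t}\big(\Pp(\tau=\infty)-\eps\big).
\]
The left side is integrable in $t$ by \eqref{eq:budget}. Hence $\Pp(\tau=\infty)\le\eps$, and so $\Pp(\inf_tW_t>\eps)\le\eps$. Letting $\eps\downarrow0$ gives $\inf_tW_t=0$ almost surely. Since $W$ is positive and continuous, its limit is $0$.
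\end{proof}

Propositions~\ref{prop:critical} and~\ref{prop:strong}, together with the bound $\bar\beta_c<\infty$ of Section~\ref{subsec:power}, prove Theorem~\ref{thm:product}(iii) and Theorem~\ref{thm:radial}(i).

\section{Two-dimensional spatial correlations}
\label{sec:plane}

When $d=2$ and $Q$ is integrable, a measure spread evenly over $\Lambda_T$ has overlap of order $1/T$. The choice $J=\beta^2\cE(Q,\cdot)$ then fails \eqref{eq:J1} for small $\beta$. We construct another $J$ that still satisfies \eqref{eq:J2}, but is larger on such measures by a logarithmic factor.

\subsection{An entropy inequality}

\begin{lemma}\label{lem:entropy}
Let $\phi\in C_b^2$ be strictly positive and positive definite, with $\phi(0)=1$. Suppose that, for some $\lambda>0$,
\begin{equation}\label{eq:subsolution}
  \Delta\phi+\beta^2Q\phi\ge\lambda\phi .
\end{equation}
Then \eqref{eq:J2} holds for
\[
  J(\nu):=\frac{\lambda}{10}\,\cE(\phi,\nu)\log\frac{e}{\cE(\phi,\nu)} .
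\]
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem:ito}, and note that $0<F_t\le1$. Apply Cauchy--Schwarz for the positive semidefinite form $\iint\phi(x-y)\rho(\mathrm dx)\rho'(\mathrm dy)$ to $\delta_x$ and $\nu_t$. It gives $(\phi*\nu_t)(x)^2\le\phi(0)F_t$, that is,
\[
  U_t\le\sqrt{F_t}.
\]
Let $\Psi(x):=x\log(e^2/x)$. On $(0,1]$,
\[
  0<\Psi\le2,\qquad
  0<\Psi'(x)=\log\frac ex\le\frac2{\sqrt x},\qquad
  \Psi''(x)=-\frac1x .
\]
By It\^o's formula, Lemma~\ref{lem:ito} and \eqref{eq:subsolution}, the drift of $\Psi(F_t)$ is at least
\[
  \Psi'(F_t)\big(\lambda F_t-4\beta^2\sqrt{F_t}\,I_t\big)-\frac{4\beta^2F_tI_t}{2F_t}
  \ \ge\ \lambda F_t\log\frac e{F_t}-10\beta^2I_t .
\]
The remaining term $\Psi'(F_t)\dd N_t$ has bracket at most $16\beta^2\dd t$, so it defines a martingale. Since $\Psi(F_\sigma)-\Psi(F_0)\le2$, optional stopping gives
\[
  10\,\E\int_0^\sigma J(\nu_t)\dd t\le2+10\beta^2\,\E\int_0^\sigma I_t\dd t .\qedhere
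\]
\end{proof}

\subsection{Construction of the kernel}

From now on $d=2$. The function $m$ is nondecreasing. Moreover,
\begin{equation}\label{eq:m}
  \frac{m(2\sqrt s)}{4\pi s}=(k_s*Q)(0)=\int e^{-s|\xi|^2}\,\hat Q(\mathrm d\xi),
\end{equation}
so $m(r)/r^2$ is nonincreasing.

\begin{lemma}\label{lem:kernel}
Let $r\ge2$ and $\beta^2m(r)\log r\ge2\pi e$. There is a function $\phi$ that satisfies the hypotheses of Lemma~\ref{lem:entropy} with $\lambda=r^{-4}$, and
\begin{equation}\label{eq:plateau}
  \phi(x)\ge\frac{c_0}{\log r}\qquad\text{for }|x|_\infty\le r^2 .
\end{equation}
The constant $c_0>0$ depends only on a positive lower bound for $m(2)$.
\end{lemma}

\begin{proof}
Let $\chi(x):=e^{-|x|^2/(2r^2)}$. The product $Q\chi$ is positive definite, so we may set
\[
  \psi:=R_\lambda(Q\chi),\qquad\phi:=\psi/\psi(0).
\]
For $s\ge r^2$, the inequality $|x-y|^2\le2|x|^2+2|y|^2$ gives $k_s(x-y)\ge(4\pi s)^{-1}e^{-|x|^2/(2s)}\chi(y)$. Also $\int Q\chi^2=m(r)$, and $e^{-\lambda s}\ge1/e$ for $s\le r^4$. Hence
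\begin{equation}\label{eq:psi}
  \psi(x)\ge\frac{m(r)}{4\pi e}\int_{r^2}^{r^4}e^{-|x|^2/(2s)}\,\frac{\mathrm ds}{s}.
\end{equation}
The integral is at least $2\chi(x)\log r$, so the hypothesis gives $\beta^2\psi\ge\chi$. By \eqref{eq:resolvent},
\[
  \Delta\psi+\beta^2Q\psi=\lambda\psi+Q\,(\beta^2\psi-\chi)\ge\lambda\psi .
\]
This is \eqref{eq:subsolution}.

If $|x|_\infty\le r^2$, keeping only $s\in[r^4/2,r^4]$ in \eqref{eq:psi} gives $\psi(x)\ge m(r)\log2/(4\pi e^3)$. On the other hand, $Q\chi\le1$ and $\int Q\chi=m(\sqrt2\,r)\le2m(r)$. Therefore
\[
  \psi(0)\le1+\frac{m(r)}{2\pi}\int_1^\infty e^{-\lambda s}\,\frac{\mathrm ds}{s}
  \le1+\frac{m(r)}{2\pi}(4\log r+1)\le C\,m(r)\log r,
\]
where the last step uses $m(r)\log r\ge m(2)\log2$. Dividing the two bounds proves \eqref{eq:plateau}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:plane}(i)}

Take $\phi$ from Lemma~\ref{lem:kernel} and $J$ from Lemma~\ref{lem:entropy}, with $\lambda=r^{-4}$. It remains to check \eqref{eq:J1} for $T=r^L$, where $L\ge4$ is chosen below.

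Since $\sqrt T\ge r^2$, the square $\Lambda_T$ is covered by $n\le9K^2T/r^4$ disjoint squares $D_1,\dots,D_n$ of side $r^2$. Suppose that $\nu(\Lambda_T)\ge1/2$. By \eqref{eq:plateau} and Cauchy--Schwarz,
\[
  \cE(\phi,\nu)\ge\frac{c_0}{\log r}\sum_{i=1}^n\nu(D_i)^2\ge\frac{c_0}{4n\log r}
  \ge a:=\frac{c_1r^4}{T\log r},
  \qquad c_1:=\min\Big\{\frac{c_0}{36K^2},\log2\Big\}.
\]
Note that $a\le r^{4-L}$. The function $x\log(e/x)$ increases on $(0,1]$, so
\[
  J(\nu)\ge\frac{r^{-4}}{10}\,a\log\frac1a
  \ge\frac{c_1}{10\,T\log r}\,(L-4)\log r=\frac{c_1(L-4)}{10\,T}.
\]
With $L:=4+10A/c_1$, this is \eqref{eq:J1}. Proposition~\ref{prop:criterion} gives $-p(\beta)\ge r^{-L}$. \qed

\subsection{The matching bound and Theorem~\ref{thm:radial}(ii) and (iii)}

By \eqref{eq:m}, the quantity $(k_s*Q)(0)$ is at most $1$ for $s\le1$, at most $m(r)/(4\pi s)$ for $1\le s\le r^2/4$, and at most $m(r)/(\pi r^2)$ for $s\ge r^2/4$. Thus, for $r\ge2$,
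\[
  g(r^{-2})\le1+\frac{m(r)}{2\pi}\log\frac r2+\frac{m(r)}{\pi}\le1+m(r)\log r .
\]
Proposition~\ref{prop:resolvent} now gives Theorem~\ref{thm:plane}(ii).

For every $\beta>0$, the hypothesis of Theorem~\ref{thm:plane}(i) holds once $r$ is large. Hence $p(\beta)<0$, and $\beta_c=\bar\beta_c=0$. Finally, under \eqref{eq:radial}, polar coordinates give, for $r\ge2$,
\[
  m(r)\log r\asymp
  \begin{cases}
    \log r,&\vartheta>2,\\
    (\log r)^2,&\vartheta=2.
  \end{cases}
\]
Take $r=e^{b/\beta^2}$ in the first case and $r=e^{b/\beta}$ in the second. For small $\beta$, Theorem~\ref{thm:plane}(i) applies when $b$ is a large constant, and Theorem~\ref{thm:plane}(ii) applies when $b$ is a small constant. These are the bounds in Theorem~\ref{thm:radial}(ii) and (iii). \qed

\appendix
\section{Three classical results}
\label{app}

\begin{lemma}[Gaussian concentration {\cite[Section~4.5]{Bogachev}}]\label{lem:concentration}
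Let $w$ have a centered Radon Gaussian law, and let $\Phi$ be a measurable functional. Suppose that $|\Phi(w+h)-\Phi(w)|\le\ell\|h\|$ almost surely, for every $h$ in the Cameron--Martin space. Then
\[
  \Pp\big(|\Phi(w)-\E\Phi(w)|\ge a\big)\le2e^{-a^2/(2\ell^2)},\qquad a>0 .
\]
\end{lemma}

\begin{lemma}[Pitt's inequality on the line \cite{Beckner}]\label{lem:pitt}
For $0<\alpha<1$ there is $C_\alpha<\infty$ such that every Schwartz function $f$ on $\R$ satisfies
\[
  \int_\R|x|^{-\alpha}|f(x)|^2\dd x\le C_\alpha\int_\R|\xi|^\alpha|\hat f(\xi)|^2\dd\xi .
\]
\end{lemma}

\begin{lemma}[Feynman--Kac formula \cite{Simon}]\label{lem:FK}
Let $V$ be a bounded continuous real function on $\R^d$, and let $X^x$ be the diffusion with generator $\Delta$ started at $x$. For $f\in L^2(\R^d)$ and almost every $x$, the value $e^{t(\Delta+V)}f(x)$ is the expectation of $\exp\{\int_0^tV(X^x_s)\dd s\}f(X^x_t)$. If $\int V|f|^2\le\|\nabla f\|_2^2$ for all Schwartz functions $f$, then the self-adjoint operator $\Delta+V$ is nonpositive, and $e^{t(\Delta+V)}$ is a contraction of $L^2(\R^d)$.
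\end{lemma}

\end{document}
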